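\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newcommand{\cp}{\capp_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

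\begin{document}
\title{Capacitability for the variational capacity with respect to
arbitrary sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We study when the variational capacity $\cp(A,E)$ on a metric measure space
can be computed from the compact subsets, or from the neighbourhoods, of $A$.
For $1\le p<\infty$, outer regularity is shown to be equivalent to the
quasicontinuity of all Newtonian functions. In spaces with this property and
for $p>1$, every Suslin set $A$ is capacitable with respect to every bounded
set $E\supset A$, although $\cp(\,\cdot\,,E)$ need not be a Choquet capacity.
For $p=1$ we prove capacitability by $\sigma$-compact sets in complete doubling
spaces with a Poincar\'e inequality, and disprove it in general compact spaces.
Finally, we show that for $p>1$ the capacitability of Suslin sets in all metric
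measure spaces is independent of ZFC. It fails under the continuum hypothesis
and holds in Laver's model.}

\bigskip
\noindent{\small \emph{Key words and phrases}: capacitability, Choquet
capacity, Laver forcing, metric space, modulus, Newtonian space, outer
capacity, quasicontinuous, Suslin set, variational capacity.}

\section{Introduction}

The variational capacity $\cp(A,E)$ measures the $p$-energy that a function
needs in order to rise from $0$ outside $E$ to $1$ on $A$. For open $E$ it is a
basic tool of nonlinear potential theory, see
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and Bj\"orn--Bj\"orn~\cite{BBbook},
while nonopen $E$ occur in fine potential theory. Questions about general sets
are reduced to open and compact ones by the outer regularity
\begin{equation}\label{eq-outer}
 \cp(A,E)=\inf_{\substack{G\text{ relatively open}\\ A\subset G\subset E}}\cp(G,E)
\end{equation}
and the capacitability formula
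\begin{equation}\label{eq-inner}
 \cp(A,E)=\sup_{\substack{K\text{ compact}\\ K\subset A}}\cp(K,E).
\end{equation}

On a metric measure space $X$, these formulas were obtained by
Bj\"orn--Bj\"orn \cite[Theorems~4.1 and~4.9]{BBcap}, assuming that all
Newtonian functions are quasicontinuous. They proved \eqref{eq-outer} for $p>1$
and $A\subset\inter E$, and \eqref{eq-inner} if in addition $X$ is locally
compact and $A$ is a Suslin set. For $p=1$ they proved \eqref{eq-outer} when
$\dist(A,X\setm E)>0$ and left the case $A\subset\inter E$ open.
Lahti~\cite{Lahti} settled it in complete doubling spaces with a Poincar\'e
inequality. Eriksson-Bique--Poggi-Corradini~\cite{EBPC} later verified the
quasicontinuity assumption in all locally complete spaces, and showed that the
Sobolev capacity is a Choquet capacity there if $p>1$. None of this gives
\eqref{eq-inner} for $A\not\subset\inter E$. Indeed, $\cp(\,\cdot\,,E)$ can fail
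to be a Choquet capacity already when $E$ is a closed rectangle in the plane,
see \cite[Section~4]{BBcap}.

In this paper we determine what happens when each of these assumptions is
removed. Section~\ref{sect-outer} deals with \eqref{eq-outer}. By
Theorem~\ref{thm-outer}, quasicontinuity implies \eqref{eq-outer} for all
$p\ge1$ and all $A\subset E$ for which the right-hand side is finite.
Conversely, \eqref{eq-outer} for open $E$ implies that all Newtonian functions
are quasicontinuous. Thus the assumption on $X$ in \cite[Theorem~4.1]{BBcap} is
necessary.

In Theorem~\ref{thm-inner} we remove both the condition $A\subset\inter E$ and
the local compactness from the capacitability theorem. Moreover, one sequence
of compact subsets of $A$ realizes the supremum in \eqref{eq-inner} for all
bounded $E\supset A$ at once. For $p=1$, formula \eqref{eq-inner} is false even
on the real line. In complete doubling spaces with a Poincar\'e inequality we
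show that it becomes true if $\sigma$-compact sets are allowed, and that for
sets of finite capacity it holds with compact sets up to a constant factor, see
Theorem~\ref{thm-p=1}. Both conclusions can fail in a compact space.

It remains to ask whether \eqref{eq-inner} holds for $p>1$ and all Suslin sets
$A\subset E$ with no assumption on $X$ at all. Our main result,
Theorem~\ref{thm-indep}, says that this is independent of the usual axioms ZFC
of set theory. There is a counterexample under the continuum hypothesis,
whereas in Laver's model the full conclusion of Theorem~\ref{thm-inner} holds in
every metric measure space. The reason is that in this model every curve family
has a subfamily with at most $\aleph_1$ members and the same $p$-modulus.
Forcing is used only to prove this fact, in Section~\ref{sect-Laver}. The
argument is modelled on the theorem of Woodin and Judah--Shelah~\cite{JS} that
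Laver forcing preserves outer Lebesgue measure, which Weiss applied to Egorov's
theorem for nonmeasurable functions, see Pinciroli~\cite{Pin}. Related
preservation theorems for capacities can be found in Zapletal~\cite{Zap}.

\section{Notation and preliminaries}

Throughout, $1\le p<\infty$, $\N=\{1,2,\dots\}$, and $X=(X,d,\mu)$ is a
\emph{metric measure space}, i.e.\ a metric space with the completion $\mu$ of a
Borel measure that is positive and finite on all balls. Then $X$ is separable
and $\mu$ is outer regular. The set $E\subset X$ is always bounded. The facts on
Newtonian spaces recalled below are proved in \cite{BBbook}.

Curves are nonconstant, compact, rectifiable and parameterized by arc length.
The \emph{modulus} $\Mod_p(\Ga)$ of a curve family is the infimum of
$\int_X\rho^p\,d\mu$ over all Borel functions $\rho\ge0$ with
$\int_\ga\rho\,ds\ge1$ for every $\ga\in\Ga$. A Borel function $g\ge0$ is an
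\emph{upper gradient} of $u:X\to[-\infty,\infty]$ if
$|u(x)-u(y)|\le\int_\ga g\,ds$ for every curve $\ga$ with end points $x$ and
$y$, the left-hand side being $\infty$ if one of its terms is infinite. If $u$
has an upper gradient in $L^p(X)$, then it has a minimal $p$-weak upper gradient
$g_u$, whose $L^p$ norm is the infimum of the norms of the upper gradients. We
have $g_u=g_v$ a.e.\ on $\{u=v\}$, and $g_{uv}\le|u|g_v+|v|g_u$ a.e. The
\emph{Newtonian space} $\Np(X)$ consists of the everywhere defined measurable
$u$ for which
\[
 \|u\|_{\Np(X)}^p=\int_X(|u|^p+g_u^p)\,d\mu<\infty.
\]
The pointwise sum of nonnegative Newtonian functions with summable norms is
Newtonian, and its norm is at most the sum of the norms.

The \emph{Sobolev capacity} $C_p(A)$ is the infimum of $\|u\|^p_{\Np(X)}$ over
all $u\ge\chi_A$. It is countably subadditive, and \emph{q.e.}\ means outside a
set where it vanishes. Newtonian functions can be changed freely on such sets.
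By \cite[Proposition~1.48]{BBbook}, $C_p(Z)=0$ if and only if $\mu(Z)=0$ and the
curves meeting $Z$ have zero modulus. A function $u$ is \emph{quasicontinuous}
if there are open sets $V$ with arbitrarily small $C_p(V)$ such that
$u|_{X\setm V}$ is finite and continuous.

We call a monotone set function $c$ \emph{outer} if $c(A)$ is always the infimum
of $c(G)$ over the open sets $G\supset A$, and \emph{continuous from below} if
$c(\bigcup_jA_j)=\lim_jc(A_j)$ whenever $A_1\subset A_2\subset\cdots$. The
capacity $C_p$ is outer if all functions in $\Np(X)$ are quasicontinuous, and
continuous from below if $p>1$, see \cite[Theorems~5.31 and~6.4]{BBbook}.

\begin{deff}
Let $A\subset E$. A function $u\in\Np(X)$ is \emph{admissible} for $(A,E)$ if
$u\ge1$ on $A$ and $u=0$ on $X\setm E$. The \emph{variational capacity}
$\cp(A,E)$ is the infimum of $\int_Xg_u^p\,d\mu$ over all admissible $u$, with
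$\inf\emptyset=\infty$.
\end{deff}

By truncation one may require that $\chi_A\le u\le\chi_E$. In every space,
$\cp(\,\cdot\,,E)$ is countably subadditive, and it is continuous from below if
$p>1$, see \cite[Theorem~3.4]{BBcap}.

A set $A\subset X$ is a \emph{Suslin set} if it is empty or a continuous image
of $\N^\N$. Relatively open subsets of Suslin sets are Suslin. If $X$ is a Borel
subset of its completion, for instance if it is locally compact, then these are
exactly the sets obtained from closed sets by the Suslin operation, and they
include all Borel sets. We use the following well-known form of
Choquet's theorem~\cite{Cho}, and recall the proof since $X$ is arbitrary.

\begin{lem}\label{lem-Choquet}
If $c$ is outer and continuous from below, then $c(A)$ is the supremum of $c(K)$
over the compact sets $K\subset A$, for every Suslin set $A$.
\end{lem}

\begin{proof}
Let $A=f(\N^\N)$ with $f$ continuous, and let $t<c(A)$. Choose $n_1,n_2,\dots$
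successively so that $c(f(H_k))>t$, where
$H_k=\{\tau:\tau_i\le n_i\text{ for }i\le k\}$. The set $K=f(\bigcap_kH_k)$ is
compact. Any sequence $\tau^k\in H_k$ has a subsequence converging to a point of
$\bigcap_kH_k$. Hence every open $G\supset K$ contains some $f(H_k)$, and so
$c(K)\ge t$.
\end{proof}

\section{Outer capacity and quasicontinuity}\label{sect-outer}

Let $E^*$ be the set of all $x\in E$ such that $\cp(B\cap E,E)<\infty$ for some
ball $B\ni x$. Lipschitz cut-off functions show that $\inter E\subset E^*$. If
$A\not\subset E^*$, then the right-hand side of \eqref{eq-outer} is infinite. The
following theorem covers all the other sets.

\begin{thm}\label{thm-outer}
For $1\le p<\infty$, the following are equivalent\/\textup:
\begin{enumerate}
\item\label{o-a} All functions in $\Np(X)$ are quasicontinuous.
\item\label{o-b} Formula \eqref{eq-outer} holds for all bounded $E$ and all
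$A\subset E^*$.
\item\label{o-c} Formula \eqref{eq-outer} holds for all bounded open $E$ and all
$A\subset E$.
\end{enumerate}
\end{thm}

In particular, under \ref{o-a} the right-hand side of \eqref{eq-outer} is either
$\cp(A,E)$ or $\infty$. In \cite[Proposition~6.5]{BBcap} this was shown for
$p>1$ in spaces which also have the zero $p$-weak upper gradient property. For
$C_p$, the equivalence of outer regularity and quasicontinuity is known when
continuous functions are dense in $\Np(X)$, and it fails for $p=\infty$, see
Bj\"orn--Bj\"orn--Mal\'y~\cite{BBM}. The next lemma takes the place of the
density assumption.

\begin{lem}\label{lem-lift}
Assume \ref{o-c}. Let $f:X\to[0,2]$ be measurable with an upper gradient in
$L^p(X)$, and let $\eps>0$. Then there are an open set $G\supset\{f>1\}$ and
$w\ge0$ such that $\|w\|_{\Np(X)}<\eps$ and $f+w\ge1$ on $G$.
\end{lem}

\begin{proof}
By taking countable unions and sums, it is enough to find such $G$ and $w$ with
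$G\supset A:=B\cap\{f\ge1+1/j\}$, where $B$ is a ball and $j\in\N$. Let
$\delta>0$ and $H=2B\cap\{f\ge1\}$. Choose an open set $\Om$ with
\[
 H\subset\Om\subset2B\quad\text{and}\quad
 \int_{\Om\setm H}(1+g_f^p)\,d\mu<\delta.
\]
If $\eta$ is Lipschitz and $\chi_B\le\eta\le\chi_{2B}$, then
$\min\{j(f-1)_+,\eta\}$ is admissible for $(A,\Om)$. So $\cp(A,\Om)<\infty$, and
\ref{o-c} provides an open $G\supset A$ and $v\in\Np(X)$ with
$\chi_G\le v\le\chi_\Om$ and
\[
 \int_Xg_v^p\,d\mu<\cp(A,\Om)+\delta\le\int_Xg_{\min\{v,f\}}^p\,d\mu+\delta.
\]
The two integrands agree a.e.\ outside $S=\{v>f\}$, and $S\subset\Om\setm H$.
Hence $\int_Sg_v^p\,d\mu<\int_Sg_f^p\,d\mu+\delta<2\delta$. The function
$w=(v-f)_+$ satisfies $w\le\chi_S$ and $g_w\le(g_v+g_f)\chi_S$ a.e., so that
$\|w\|^p_{\Np(X)}\le(1+3\cdot2^{p-1})\delta$. Also $f+w\ge v=1$ on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-outer}]
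\ref{o-a} $\Rightarrow$ \ref{o-b}
We may assume that there is a nonnegative $u$ admissible for $(A,E)$. Let
$0<\eps<1$. Since $A\subset E^*$ and $X$ is separable, $A$ is covered by balls
$B_1,B_2,\dots$ for which there are $\eta_j\in\Np(X)$ with
$\chi_{B_j\cap E}\le\eta_j\le\chi_E$. By quasicontinuity there are open sets
$V_k$ and functions $\chi_{V_k}\le v_k\le1$ such that
$U_k=\{u>1-\eps\}\cup V_k$ is open and $\|v_k\|_{\Np(X)}\to0$. As
$g_{\eta_jv_k}\le g_{v_k}+v_kg_{\eta_j}$ and $v_k\to0$ boundedly in measure, we
can choose $k_j$ with $\|\eta_jv_{k_j}\|_{\Np(X)}<2^{-j}\eps$. Put
\[
 G=E\cap\bigcup_{j=1}^\infty(B_j\cap U_{k_j})\quad\text{and}\quad
 w=\frac{u}{1-\eps}+\sum_{j=1}^\infty\eta_jv_{k_j}.
\]
Then $G\supset A$ is relatively open and $w$ is admissible for $(G,E)$. Thus
\[
 \cp(G,E)^{1/p}\le\frac{\|g_u\|_{L^p(X)}}{1-\eps}+\eps,
\]
which gives the nontrivial inequality in \eqref{eq-outer}.

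\ref{o-b} $\Rightarrow$ \ref{o-c} For open $E$ we have $E^*=E$.

\ref{o-c} $\Rightarrow$ \ref{o-a}
Let $0<\eps<1$. If $u\in\Np(X)$ and $\chi_A\le u\le1$, then
Lemma~\ref{lem-lift} with $f=(1+\eps)u$ gives an open $G\supset A$ with
$C_p(G)^{1/p}\le(1+\eps)\|u\|_{\Np(X)}+\eps$. Hence $C_p$ is outer.

Now let $u\in\Np(X)$ be arbitrary. For rational $s<t$, apply the lemma to
$f=\min\{(u-s)_+/(t-s),2\}$. It gives an open set $G_{s,t}\supset\{u>t\}$ such
that $Z_{s,t}=G_{s,t}\cap\{u\le s\}$ has as small capacity as we wish, because
$w\ge1$ on $Z_{s,t}$. Moreover $C_p(\{|u|=\infty\})=0$. We can therefore arrange
that all these sets lie in one open set $V$ with $C_p(V)<\eps$. For rational
$s$, the set
\[
 \{u>s\}\setm V=\bigcup_{t>s}G_{s,t}\setm V
\]
is open in $X\setm V$. So $u|_{X\setm V}$ is finite and lower semicontinuous.
The same argument applies to $-u$, and thus $u$ is quasicontinuous.
\end{proof}

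\section{Capacitability with respect to arbitrary sets}

\begin{thm}\label{thm-inner}
Let $p>1$ and suppose that every function in $\Np(X)$ is quasicontinuous\/
\textup(by\/ \textup{\cite{EBPC}} this is so if $X$ is locally
complete\/\textup). Then every bounded Suslin set $A$ contains compact sets
$K_1\subset K_2\subset\cdots$ such that
\begin{equation}\label{eq-simult}
 \cp(A,E)=\lim_{j\to\infty}\cp(K_j,E)\quad\text{for every bounded }E\supset A.
\end{equation}
\end{thm}

Here $E$ need not be measurable or have interior points, and $\cp(A,E)$ may be
infinite. We apply Lemma~\ref{lem-Choquet} only to $C_p$, and pass to $\cp$
through the following notion, which does not involve $E$.

\begin{deff}
A set $F\subset A$ is \emph{quasidense} in $A$ if every $v\in\Np(X)$ that
vanishes on $F$ vanishes q.e.\ on $A$.
\end{deff}

\begin{lem}\label{lem-qd}
If $F$ is quasidense in $A\subset E$, then $\cp(F,E)=\cp(A,E)$.
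\end{lem}

\begin{proof}
Let $u$ be admissible for $(F,E)$, and let $\eta$ be a Lipschitz function with
bounded support and $\eta=1$ on $A$. Then $(\eta-u)_+$ vanishes on $F$, and so
$u\ge1$ q.e.\ on $A$. After a change on a subset of $A$ with zero capacity, $u$
is admissible for $(A,E)$.
\end{proof}

The use of a countable base in the next proof is borrowed from the
quasi-Lindel\"of principle, see Doob~\cite{Doob} and Fuglede~\cite{Fug71}.

\begin{lem}\label{lem-exist}
Suppose that every function in $\Np(X)$ is quasicontinuous, and that
$c\le C_p\le C_0c$ for a constant $C_0$ and a set function $c$ which is outer
and continuous from below. Then every Suslin set $A$ has a $\sigma$-compact
quasidense subset.
\end{lem}

\begin{proof}
Let $\mathcal U$ be a countable base of $X$ closed under finite unions. By
Lemma~\ref{lem-Choquet} there is a $\sigma$-compact $F\subset A$ with
$c(F\cap U)=c(A\cap U)$ for all $U\in\mathcal U$. Continuity from below extends
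this equality to all open $U$.

Let $v\in\Np(X)$ vanish on $F$, and let $\eps>0$. There is an open $V$ such that
$C_p(V)<\eps$ and $U=\{v\ne0\}\cup V$ is open. Since $F\cap U\subset V$,
\[
 C_p(A\cap\{v\ne0\})\le C_0c(A\cap U)=C_0c(F\cap U)\le C_0C_p(V)<C_0\eps.
\]
Hence $v=0$ q.e.\ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inner}]
Lemma~\ref{lem-exist} with $c=C_p$ gives compact sets
$K_1\subset K_2\subset\cdots$ whose union is quasidense in $A$. Now
\eqref{eq-simult} follows from Lemma~\ref{lem-qd}, as $\cp(\,\cdot\,,E)$ is
continuous from below.
\end{proof}

We can now also say exactly when $\cp(\,\cdot\,,E)$ is a Choquet capacity on the
whole of $E$. For $p>1$ the only axiom in question is continuity along
decreasing sequences of compact subsets of $E$.

\begin{cor}
Let $p$ and $X$ be as in Theorem~\ref{thm-inner}, and let $E$ be a Suslin set.
Then $\cp(\,\cdot\,,E)$ is a Choquet capacity on $E$ if and only if
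$\cp(\{x\},E)=\infty$ for every $x\in E\setm E^*$.
\end{cor}

\begin{proof}
Under this condition, \eqref{eq-outer} holds for all $A\subset E$, by
Theorem~\ref{thm-outer}. The axiom follows, since a decreasing sequence of
compact sets eventually lies in any neighbourhood of its intersection.
Conversely, let $x\in E\setm E^*$. By Theorem~\ref{thm-inner} there are compact
sets $K_i\subset B(x,1/i)\cap E$ with $\cp(K_i,E)\ge i$. The compact sets
$\{x\}\cup\bigcup_{i\ge j}K_i$ have infinite capacity and decrease to $\{x\}$.
So the axiom implies that $\cp(\{x\},E)=\infty$.
\end{proof}

\section{The case $p=1$}

Recall that $\mu$ is \emph{doubling} if $\mu(2B)\le C\mu(B)$ for all balls $B$.
The space supports a \emph{$(1,1)$-Poincar\'e inequality} if there are $C$ and
$\lambda$ such that $\int_B|u-u_B|\,d\mu\le Cr\int_{\lambda B}g\,d\mu$ for all
balls $B$ of radius $r$ and all integrable $u$ with upper gradient $g$. Here
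$u_B$ is the mean of $u$ over $B$.

\begin{thm}\label{thm-p=1}
Let $X$ be a complete space with a doubling measure and a $(1,1)$-Poincar\'e
inequality. Then every bounded Suslin set $A$ contains compact sets
$K_1\subset K_2\subset\cdots$ such that for every bounded $E\supset A$,
\begin{equation}\label{eq-sigma}
 \capp_1(A,E)=\capp_1\biggl(\bigcup_{j=1}^\infty K_j,E\biggr).
\end{equation}
If $\capp_1(A,E)<\infty$, then also
\begin{equation}\label{eq-comp}
 \capp_1(A,E)\le C\lim_{j\to\infty}\capp_1(K_j,E),
\end{equation}
where $C$ depends only on the doubling and Poincar\'e constants.
\end{thm}

The first example below shows that neither the finiteness assumption nor the
constant can be omitted. It is of the same kind as Korte's counterexample to
continuity from below, see \cite[Section~3]{BBcap}. The second one shows that,
in contrast to Theorem~\ref{thm-inner}, quasicontinuity is not enough. For
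related phenomena for the $1$-modulus, see
Honzlov\'a Exnerov\'a--Kalenda--Mal\'y--Martio~\cite{HKMM}.

\begin{example}
Give $\R$ the weight $1$ on $A=(-1,1)$ and $a\ge1$ elsewhere. For both $E=A$ and
$E=(-2,2)$, every nonempty compact $K\subset A$ has $\capp_1(K,E)=2$. But
$\capp_1(A,A)=\infty$ and $\capp_1(A,(-2,2))=2a$.
\end{example}

\begin{example}\label{ex-tree}
Let $s=(s_1,\dots,s_k)$ range over the set $\N^{<\N}$ of finite sequences,
including the empty one. We write $|s|=k$, denote by $si$ the sequence $s$
followed by $i$, and put $l_s=4^{-(s_1+\dots+s_k)}$. Then
$\sum_{|s|=k}l_s=3^{-k}$. In the space $\ell^1(\N^{<\N})$, with unit vectors
$e_s$ and coordinates $x_s$, let
\[
 a_\emptyset=0,\quad a_{si}=a_s+l_{si}e_s,\quad I_s=a_s+[0,l_s]e_s,\quad
 a_\tau=\lim_{k\to\infty}a_{\tau|k}\ \text{ for }\tau\in\N^\N.
\]
Thus the segments $I_{si}$ are attached to $I_s$ at points tending to $a_s$. The
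map $\tau\mapsto a_\tau$ is a homeomorphism of $\N^\N$ onto a set $P$, since the
value $l_{si}$ of the coordinate $x_s$ is isolated among its values on $P$. The
set $\T=P\cup\bigcup_sI_s$ is a compact tree.

Let $X=\T$, and let $\mu$ have density $l_s$ with respect to length on $I_s$,
with $\mu(P)=0$. Put $\Om=X\setm\{e_\emptyset\}$. We claim that
\[
 1\le\capp_1(P,\Om)<\infty,\quad\text{while}\quad
 \capp_1(K,\Om)=0\text{ for all compact }K\subset P.
\]
The capacity of $P$ is finite as $\dist(P,e_\emptyset)>0$. Let $u$ be admissible
for $(P,\Om)$, with an upper gradient $g\in L^1(X)$. As $g$ is integrable on
each $I_s$, its integral over $[a_s,a_{si}]$ tends to $0$ when $i\to\infty$.
Choosing $\tau_1,\tau_2,\dots$ successively, we find arcs from $0$ to $P$ over
which $g$ has arbitrarily small integral. Hence $u(0)\ge1$, and
$\int_{I_\emptyset}g\,d\mu\ge1$.

If $K\subset P$ is compact and $k\ge1$, then there is $n$ such that
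$\tau_1,\dots,\tau_{k+1}\le n$ whenever $a_\tau\in K$. The Lipschitz function
\[
 u(x)=\sum_{s\in\{1,\dots,n\}^k}\min\{1,x_s/l_{sn}\}
\]
is admissible for $(K,\Om)$. It increases from $0$ to $1$ on the segments $I_s$
with $s$ in the sum, and is constant on every other segment. So
$\int_Xg_u\,d\mu\le3^{-k}$, and the claim follows. By countable subadditivity,
all $\sigma$-compact subsets of $P$ have zero capacity as well.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-p=1}]
The BV-capacity $c$ is outer by its definition.
Hakkarainen--Kinnunen~\cite[Theorems~3.4 and~4.3]{HK} showed that it is
continuous from below and that $c\le C_1\le C_0c$, with $C_0$ depending only on
the doubling and Poincar\'e constants; see also \cite[Section~3]{Lahti}.
Newtonian functions are quasicontinuous, as $X$ is complete. So
Lemmas~\ref{lem-qd} and~\ref{lem-exist} give sets $K_j$ satisfying
\eqref{eq-sigma}.

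For $r>0$, let $C_1^r(S)$ be the infimum of $\int_X(v+rg_v)\,d\mu$ over all
$v\ge\chi_S$. This is the Sobolev capacity for the metric $d/r$, which has the
same doubling and Poincar\'e constants. Therefore
\begin{equation}\label{eq-scaled}
 C_1^r\biggl(\bigcup_{k=1}^\infty S_k\biggr)\le C_0\lim_{k\to\infty}C_1^r(S_k)
 \quad\text{if }S_1\subset S_2\subset\cdots.
\end{equation}

Assume that there is $\eta\in N^{1,1}(X)$ with $\chi_A\le\eta\le\chi_E$. Let
$\eps>0$ and $L=\lim_j\capp_1(K_j,E)+\eps$. Choose $\chi_{K_j}\le w_j\le\chi_E$
with $\int_Xg_{w_j}\,d\mu<\capp_1(K_j,E)+2^{-j}\eps$, and put
$u_j=\max\{w_1,\dots,w_j\}$. Since $\min\{u_{j-1},w_j\}$ is admissible for
$(K_{j-1},E)$,
\[
 \int_Xg_{u_j}\,d\mu\le\int_Xg_{u_{j-1}}\,d\mu+\int_Xg_{w_j}\,d\mu
   -\capp_1(K_{j-1},E).
\]
Summation gives $\int_Xg_{u_j}\,d\mu\le L$ for all $j$. The pointwise limit
$u=\lim_ju_j$ equals $1$ on $F=\bigcup_jK_j$, and
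$r_j:=\|u-u_j\|_{L^1(X)}/L+1/j\to0$.

For $k>j$, the function $2(u_k-u_j)$ shows that
$C_1^{r_j}(\{u_k-u_j>\frac12\})\le6Lr_j$. These sets increase to
$\{u-u_j>\frac12\}$ as $k\to\infty$. By \eqref{eq-scaled} there is
$0\le v_j\le1$ which equals $1$ on this set and satisfies
\[
 \int_X(v_j+r_jg_{v_j})\,d\mu\le7C_0Lr_j.
\]
Then $2u_j+\eta v_j$ is admissible for $(F,E)$, whence
\[
 \capp_1(A,E)=\capp_1(F,E)\le(2+7C_0)L+\int_Xv_jg_\eta\,d\mu.
\]
The last integral tends to $0$, because $v_j\to0$ boundedly in measure. As
$\eps$ was arbitrary, \eqref{eq-comp} follows.
\end{proof}

\section{Capacitability in general metric spaces}

We now drop all assumptions on $X$. \emph{Laver's model}~\cite{Laver} is
obtained from a model of ZFC and the continuum hypothesis by a countable support
iteration of Laver forcing of length $\omega_2$.

\begin{thm}\label{thm-indep}
Let $1<p<\infty$.
\begin{enumerate}
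\item\label{i-a} In Laver's model, every bounded Suslin set $A$ in every metric
measure space contains compact sets $K_1\subset K_2\subset\cdots$ satisfying
\eqref{eq-simult}.
\item\label{i-b} Under the continuum hypothesis, there are a metric measure
space, a bounded open set $\Om$ and a Suslin set $A\subset\Om$ such that
$\cp(A,\Om)>0$, but $\cp(K,\Om)=0$ for every compact $K\subset A$.
\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes that
\eqref{eq-inner} holds for all Suslin sets in all metric measure spaces.
\end{thm}

The next example proves \ref{i-b}. The map $\xi$ in it is the device behind
Sierpi\'nski's counterexample to Egorov's theorem for nonmeasurable functions,
see \cite{Pin}. From now on $Y=\{0,1\}^\N$ is the Cantor set, and $m$ is its
usual probability measure.

\begin{example}
Assume the continuum hypothesis. Write $Y=\{y_\alpha:\alpha<\omega_1\}$ and
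$\N^\N=\{\tau^\alpha:\alpha<\omega_1\}$. Choose $\xi(y_\alpha)\in\N^\N$ so that
it is not pointwise bounded by any $\tau^\beta$ with $\beta<\alpha$. Each
compact $H\subset\N^\N$ is bounded by some $\tau^\beta$, and so $\xi^{-1}(H)$ is
countable.

Let $\T$ be the tree from Example~\ref{ex-tree}, now with the unweighted length
measure $\lambda$ on $\bigcup_sI_s$. Its total mass is $\frac32$. Equip
$\T\times Y$ with the sum metric and the measure $\lambda\times m$. We obtain
$X$ by removing the null set
\[
 \{(a_{si},y): s\text{ is not an initial segment of }\xi(y),\ i\in\N\}.
\]
Put $A=P\times Y$ and $\Om=X\setm(\{e_\emptyset\}\times Y)$. Then $A$ is
homeomorphic to $\N^\N\times Y$ and is thus a Suslin set.

For each $y$, the arc in $\T\times\{y\}$ from $(e_\emptyset,y)$ to
$(a_{\xi(y)},y)$ lies in $X$. Let $g$ be an upper gradient of a function
admissible for $(A,\Om)$, extended to a Borel function on $\T\times Y$. Then
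$\int_\T g(\,\cdot\,,y)\,d\lambda\ge1$ for all $y$. Fubini's theorem and
H\"older's inequality give $\cp(A,\Om)\ge(\frac32)^{1-p}$.

Every curve in $X$ lies in one of the sets $\T\times\{y\}$. If $\tau\ne\xi(y)$,
then the points $(a_{\tau|k},y)$ have been removed for all large $k$. As
$a_\tau$ has arbitrarily small neighbourhoods in $\T$ with boundaries
$\{a_{\tau|k}\}$, no curve in $X$ passes through $(a_\tau,y)$. Consequently, the
curves meeting a compact set $K\subset A$ all lie in $\T\times Y_0$ for some
countable $Y_0$. This is a null set, so these curves have zero modulus. As
$\mu(K)=0$, we get $C_p(K)=0$ and $\cp(K,\Om)=0$.
\end{example}

Part \ref{i-a} cannot be obtained by showing that $\cp$ is a Choquet capacity.
This is seen from the following example, which needs no additional axioms.

\begin{example}
Splitting $Y$ into countably many Bernstein sets, we find sets
$Y_1\supset Y_2\supset\cdots$ of full outer measure with empty intersection. Let
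$X$ be $[0,2]\times Y$, with the product measure, minus the points
$(3\cdot2^{-j-1},y)$ with $j\in\N$ and $y\notin Y_j$. Put
\[
 \Om=X\setm(\{2\}\times Y)\quad\text{and}\quad
 K_j=(\{0\}\cup\{2^{-i}:i\ge j\})\times Y.
\]
The segments $[2^{-j},2]\times\{y\}$, $y\in Y_j$, lie in $X$, and so
$\cp(K_j,\Om)\ge2^{1-p}$ as above. However, the compact sets $K_j$ decrease to
the null set $\{0\}\times Y$, which meets no curve and thus has zero capacity.
\end{example}

We need two properties of Laver's model. The first is well known
\cite{BJ}, \cite{Laver}: every subset of $\N^\N$ of cardinality at most
$\aleph_1$ is eventually dominated by a single sequence, and therefore lies in a
$\sigma$-compact set. The second is proved in Section~\ref{sect-Laver}.

\begin{prop}\label{prop-mod}
The following holds in Laver's model. If $p>1$ and $\Ga$ is a family of curves
in a ball of a metric measure space, then $\Mod_p(\Ga')=\Mod_p(\Ga)$ for some
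$\Ga'\subset\Ga$ of cardinality at most $\aleph_1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-indep}\,\ref{i-a}]
As in the proof of Theorem~\ref{thm-inner}, it suffices to find a
$\sigma$-compact quasidense subset of $A$. Let $\Phi$ be a countable dense
subset of $L^p(X)$ consisting of bounded Borel functions. For $j\in\N$ and
$\phi\in\Phi$, let $\Ga_j$ be the family of curves of length $1/j$ that start in
$A$, and put
\[
 \Ga_{j,\phi}=\biggl\{\ga\in\Ga_j:\int_\ga\phi\,ds>1\biggr\}.
\]
Choose $\Ga'_{j,\phi}\subset\Ga_{j,\phi}$ by Proposition~\ref{prop-mod}. The
curves in all these subfamilies have at most $\aleph_1$ initial points. As $A$
is a continuous image of $\N^\N$ (if nonempty), these points lie in a
$\sigma$-compact set $F\subset A$. By Lemma~\ref{lem-Choquet}, applied to the
outer measure generated by $\mu$, we can enlarge $F$ so that $\mu(A\setm F)=0$.

Let $v\in\Np(X)$ vanish on $F$. We must show that $Z=A\cap\{v\ne0\}$ has zero
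capacity, and may assume that $0\le v\le1$. Since $\mu(Z)=0$, only the curves
meeting $Z$ have to be considered. Take a Borel function $0\le\tilde v\le1$ that
equals $v$ outside a Borel null set, and an upper gradient $g\in L^p(X)$ of $v$
that is infinite on this null set. Call $\ga$ \emph{good} if
$\int_\ga g\,ds<\infty$. The other curves have zero modulus. For a good
$\ga\in\Ga_j$, the number $j\int_\ga\tilde v\,ds$ is the mean of $v$ along $\ga$,
and hence
\begin{equation}\label{eq-mean}
 v(\ga(0))-2\int_\ga g\,ds\le\int_\ga(j\tilde v-g)\,ds\le v(\ga(0)).
\end{equation}

Fix $j,k\in\N$ and put $h=k(j\tilde v-g)\in L^p(X)$. Let $\Delta_{j,k}$ consist
of the good $\ga\in\Ga_j$ with $\int_\ga h\,ds>2$, and let $\phi\in\Phi$. A good
$\ga\in\Ga'_{j,\phi}$ starts in $F$, so that $\int_\ga h\,ds\le0$ by
\eqref{eq-mean}. Hence $\int_\ga|h-\phi|\,ds\ge1$ for such $\ga$. This
inequality also holds for $\ga\in\Delta_{j,k}\setm\Ga_{j,\phi}$. Since
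$\Ga_{j,\phi}$ and $\Ga'_{j,\phi}$ have the same modulus,
\[
 \Mod_p(\Delta_{j,k})\le\Mod_p(\Ga'_{j,\phi})
   +\Mod_p(\Delta_{j,k}\setm\Ga_{j,\phi})\le2\|h-\phi\|^p_{L^p(X)}.
\]
As $\Phi$ is dense, $\Mod_p(\Delta_{j,k})=0$.

Finally, a good curve through $z\in Z$ has, possibly after reversal, a subcurve
$\ga\in\Ga_j$ starting at $z$ with $2\int_\ga g\,ds<v(z)$, for some large $j$.
By \eqref{eq-mean}, $\ga\in\Delta_{j,k}$ for some $k$. So the curves meeting $Z$
have zero modulus, and $C_p(Z)=0$.
\end{proof}

\section{Laver forcing and the modulus}\label{sect-Laver}

In this section we prove Proposition~\ref{prop-mod}. For forcing terminology we
refer to Bartoszy\'nski--Judah~\cite{BJ}, but we write $q\le q'$ when $q$ is the
stronger condition.

Fix $p>1$ and a finite Borel measure $\nu$ on $Y=\{0,1\}^\N$, and let
$\|\cdot\|$ be the norm of $L^p(\nu)$. Finite Borel measures $\sigma$ on $Y$ are
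coded by their values on clopen sets. They can thus be regarded as reals, and
they keep their meaning in forcing extensions. We write
$\sigma(\rho)=\int_Y\rho\,d\sigma$. For a family $\Sigma$ of such measures, let
\[
 M(\Sigma)=\inf\{\|\rho\|:\rho\ge0\text{ is Borel and }\sigma(\rho)\ge1
   \text{ for all }\sigma\in\Sigma\}.
\]
This is the $p$th root of Fuglede's modulus~\cite{Fug57}, and it is countably
subadditive.

\begin{thm}\label{thm-reflect}
In Laver's model, for all $p$, $\nu$ and $\Sigma$ as above there is
$\Sigma'\subset\Sigma$ of cardinality at most $\aleph_1$ with
$M(\Sigma')=M(\Sigma)$.
\end{thm}

Let $D$ be the countable set of locally constant functions on $Y$ with
nonnegative rational values, and let
\[
 \F=\{f=(f_k)_{k=1}^\infty\in D^\N:\|f_k\|\le4^{-k}\text{ for all }k\}.
\]
Let $\rho\ge0$ be Borel with $\|\rho\|<a$. By the Vitali--Carath\'eodory theorem
it has a lower semicontinuous majorant of norm less than $a$, and this majorant
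is an increasing limit of functions in $D$. Passing to a subsequence, we get for
each $n\in\N$ some $\phi\in D$ and $f\in\F$ such that
\begin{equation}\label{eq-series}
 \rho\le\phi+\sum_{k=n}^\infty f_k\ \text{ everywhere}
 \quad\text{and}\quad\biggl\|\phi+\sum_{k=n}^\infty f_k\biggr\|<a.
\end{equation}

For $f\in\F$, write $f\sqsubset_n\sigma$ if $\sigma(f_k)\le2^{-k}$ for all
$k\ge n$, and $f\sqsubset\sigma$ if this holds for some $n$. The function
$\sum_{k\ge n}2^kf_k$ shows that
\begin{equation}\label{eq-small}
 M(\{\sigma:f\not\sqsubset_n\sigma\})\le2^{1-n}.
\end{equation}
Below, $N$ is a countable elementary submodel of a sufficiently large $H(\chi)$,
containing $p$, $\nu$ and the forcing under consideration. We say that $\sigma$
\emph{covers} $N$ if $f\sqsubset\sigma$ for all $f\in\F\cap N$. By
\eqref{eq-small}, the measures that do not cover $N$ form a family with $M=0$.

\begin{deff}\label{def-pres}
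A proper forcing \emph{preserves} $\sqsubset$ if the following holds. Assume
that $\sigma$ covers $N$, that $\dot f^1,\dots,\dot f^r\in N$ are names for
members of $\F$, and that $(q_l)_{l=1}^\infty\in N$ is a decreasing sequence of
conditions with $q_l\Vdash\dot f^i_k=f^i_k$ for $k<l$, where $f^i\in\F$. Then
there is an $N$-generic $q\le q_1$ which forces that $\sigma$ covers
$N[\dot G]$, and that $\dot f^i\sqsubset_n\sigma$ for all $i$ and $n$ with
$f^i\sqsubset_n\sigma$.
\end{deff}

We use Shelah's preservation theorem, see Goldstern~\cite[Section~5]{Gold} or
\cite[Theorem~6.1.13]{BJ}: \emph{a countable support iteration of proper
forcings, each of which is forced to preserve $\sqsubset$, preserves
$\sqsubset$.} It applies to any increasing sequence of arithmetical relations
$\sqsubset_n$ between members of a closed set $\F\subset\N^\N$ and reals,
provided that the sets $\{f:f\sqsubset_n\sigma\}$ are closed and every countable
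subset of $\F$ is covered by some $\sigma$. Our relations satisfy these
conditions once $D$ is identified with $\N$.

\begin{lem}\label{lem-cover}
Let $\sigma$ cover $N$. For $\rho\in L^p(\nu)\cap N$, the number $\sigma(\rho)$
is finite and is the same for all Borel representatives of $\rho$ in $N$.
Moreover, if $(\rho_i)_{i=1}^\infty\in N$ is a sequence in $L^p(\nu)$, then
\begin{enumerate}
\item\label{c-a} $\sum_i\|\rho_i\|<\infty$ implies that $\sigma(\rho_i)\to0$\textup;
\item\label{c-b} $\rho_i\to\rho$ weakly implies that
$\liminf_i\sigma(\rho_i)\le\sigma(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\rho\in N$ is a nonnegative Borel function with finite norm, then $f$ in
\eqref{eq-series} can be chosen in $N$, and so $\sigma(\rho)<\infty$. Taking
$\rho=\infty\chi_Z$ shows that $\sigma(Z)=0$ for all $\nu$-null Borel sets
$Z\in N$. This proves the first assertion, and $\rho=\sum_i|\rho_i|$ gives
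\ref{c-a}. In \ref{c-b}, Mazur's lemma and elementarity give a sequence
$(\psi_l)\in N$ such that $\psi_l$ is a convex combination of
$\{\rho_i:i\ge l\}$ and $\|\psi_l-\rho\|\le2^{-l}$. By \ref{c-a},
$\inf_{i\ge l}\sigma(\rho_i)\le\sigma(\psi_l)\to\sigma(\rho)$.
\end{proof}

A \emph{Laver tree} is a tree $T\subset\N^{<\N}$ with a node, the \emph{stem},
such that all nodes are comparable with the stem and each node in the set $T^+$
of its extensions (the stem included) has infinitely many immediate successors.
\emph{Laver forcing} consists of these trees, ordered by inclusion. We write
$T'\le_0T$ if $T'\le T$ and the stems agree. For $t\in T^+$, the nodes
comparable with $t$ form a Laver tree $T_t$. We need the following standard
fusion property, see \cite{Laver} or \cite[Section~7.3]{BJ}.
\begin{itemize}
\item[(F)] Given $T$ and dense open sets $\mathcal D_1,\mathcal D_2,\dots$ of
Laver trees, there is $T'\le_0T$ such that, for each $k$, every branch of $T'$
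has a node $t\in(T')^+$ with $T'_t\in\mathcal D_k$.
\end{itemize}
The same conclusion then holds for all $T''\le_0T'$.

A family $(\rho_t)_{t\in T^+}$ of nonnegative members of $L^p(\nu)$ will be
called \emph{continuous} if, for every $t\in T^+$, we have $\rho_{ti}\to\rho_t$
weakly as $i\to\infty$ with $ti\in T$. Continuity is kept under sums and under
restriction to smaller Laver trees. Let $\dot\phi_1,\dot\phi_2,\dots$ be names
for members of $D$. The family \emph{dominates} $\sum_k\dot\phi_k$ if for every
$n$, every branch of $T$ and all sufficiently long nodes $t$ of the branch,
$T_t$ decides $\dot\phi_1,\dots,\dot\phi_n$ and the sum of the decided values is
at most $\rho_t$. Suppose that such a family belongs to $N$, that $\sigma$
covers $N$ and that $S\le T$. Every $S'\le S$ has an extension $S'_t$ with $t$
as above, and therefore
\begin{equation}\label{eq-force}
 \sigma(\rho_t)\le a\text{ for all }t\in S^+
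 \quad\Longrightarrow\quad S\Vdash\sum_{k=1}^\infty\sigma(\dot\phi_k)\le a.
\end{equation}
It is in the next lemma that we need $p>1$.

\begin{lem}\label{lem-family}
Assume that $T$ forces $\dot\phi_k\in D$ and $\|\dot\phi_k\|\le\eps_k$, where
$\sum_k\eps_k<\infty$. Then on some $T'\le_0T$ there is a continuous family
$(\rho_t)$ which dominates $\sum_k\dot\phi_k$ and satisfies
$\|\rho_t\|\le\sum_k\eps_k$.
\end{lem}

\begin{proof}
By (F) we may assume that, for each $k$, the nodes $t\in T^+$ for which $T_t$
does not decide $\dot\phi_k$ contain no infinite chain. For each $t\in T^+$, fix
a nonprincipal ultrafilter $\mathcal U_t$ on $\{i:ti\in T\}$. If $T_t$ decides
$\dot\phi_k$, let $\rho_{t,k}$ be the decided value. At the other nodes define,
by well-founded recursion,
\[
 \rho_{t,k}=\lim_{i\to\mathcal U_t}\rho_{ti,k}.
\]
The limit is taken in the weak topology of the set
$\{\rho\ge0:\|\rho\|\le\eps_k\}$, which is compact and metrizable. The displayed
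formula is trivially true at the deciding nodes as well. By metrizability and a
diagonal argument, each $t$ has an infinite set of immediate successors along
which $\rho_{ti,k}\to\rho_{t,k}$ weakly for all $k$. Keeping only these
successors, starting from the stem, gives $T'$. As $\sum_k\eps_k<\infty$, the
family $\rho_t=\sum_k\rho_{t,k}$ is continuous on $T'$. The other two properties
hold by construction.
\end{proof}

\begin{prop}\label{prop-pres}
Laver forcing preserves $\sqsubset$.
\end{prop}

\begin{proof}
Let $N$, $\sigma$, $\dot f^i$, $f^i$ and $q_l$ be as in
Definition~\ref{def-pres}. Working in $N$, apply Lemma~\ref{lem-family} for
every $l$ to the tree $q_l$ and the series
\begin{equation}\label{eq-tail}
 \sum_{k=l}^\infty2^k(\dot f^1_k+\dots+\dot f^r_k).
\end{equation}
The functions attached to the stems have norms at most $r2^{1-l}$. By
Lemma~\ref{lem-cover}\,\ref{c-a}, for some $l$ we thus have in $N$ a tree
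$T\le q_l$ with stem $t_0$ and a continuous family $\rho=(\rho_t)_{t\in T^+}$
which dominates \eqref{eq-tail} and satisfies $\sigma(\rho_{t_0})<1$.

Let $\mathcal D_j$ and $\dot h^j$, $j=0,1,\dots$, enumerate the dense open sets
in $N$ and the names in $N$ for members of $\F$. We construct $S\le_0T$ level by
level. To each $t\in S^+$ we attach a Laver tree $T^t\in N$ with stem $t$, and a
continuous family $\rho^t\in N$ on $T^t$ with $\sigma(\rho^t_t)<1$.

Suppose that $t$, lying $j$ levels above $t_0$, has been put into $S$. If
$t=t_0$, let $(R,\pi)=(T,\rho)$. If $t$ has the immediate predecessor
$s\in S^+$, let $(R,\pi)=((T^s)_t,\rho^s)$. In both cases $\sigma(\pi_t)<1$, in
the second one by the rule for successors below. Using (F) and then
Lemma~\ref{lem-family} in $N$, choose $T^t\le_0R$ such that the conclusion of
(F) holds for $\mathcal D_j$, together with a continuous family $\pi'\in N$ on
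$T^t$ dominating $\sum_k2^k\dot h^j_k$. As $\sigma(\pi'_t)<\infty$, there is a
rational $\eps_t>0$ such that
\[
 \rho^t:=\pi+\eps_t\pi'\quad\text{satisfies}\quad\sigma(\rho^t_t)<1.
\]
The immediate successors of $t$ in $S$ are defined to be those $ti\in T^t$ for
which $\sigma(\rho^t_{ti})<1$. By Lemma~\ref{lem-cover}\,\ref{c-b} there are
infinitely many of them. Hence $S$ is a Laver tree.

By construction $S_t\le T^t$ for $t\in S^+$. If $s\in S$ extends $t$, then
$\rho_s\le\rho^t_s\le\rho^s_s$, and so
\begin{equation}\label{eq-less}
 \sigma(\rho_s)\le\sigma(\rho^t_s)<1.
\end{equation}
Fix $j$ and $S'\le S$. A branch of $S'$ passes through a node $t$ lying $j$
levels above $t_0$. For sufficiently long nodes $s$ of this branch we have
$S'_s\le(T^t)_s\in\mathcal D_j\cap N$. Thus $S$ is $N$-generic. Moreover, by
\eqref{eq-force} and \eqref{eq-less}, the condition $S'_s\le S_t$ forces that
$\sum_k2^k\sigma(\dot h^j_k)\le1/\eps_t$, and hence that
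$\dot h^j\sqsubset\sigma$. So $S$ forces that $\sigma$ covers $N[\dot G]$.

Finally, \eqref{eq-force} and \eqref{eq-less}, applied to \eqref{eq-tail}, show
that $S$ forces $\sigma(\dot f^i_k)\le2^{-k}$ for $k\ge l$. For $k<l$ it forces
$\dot f^i_k=f^i_k$. Hence $f^i\sqsubset_n\sigma$ implies that
$S\Vdash\dot f^i\sqsubset_n\sigma$.
\end{proof}

\begin{cor}\label{cor-pres}
Let $p$, $\nu$ and $\Sigma$ belong to the ground model. Then a countable support
iteration of Laver forcing does not decrease $M(\Sigma)$.
\end{cor}

\begin{proof}
The iteration preserves $\sqsubset$, by Proposition~\ref{prop-pres} and Shelah's
theorem. Suppose that $q_1\Vdash M(\Sigma)<a$, where $a$ is rational and
$a<M(\Sigma)$ in the ground model. Choose $n\ge2$ so that $\delta=2^{1-n}$
satisfies $a/(1-\delta)+\delta<M(\Sigma)$. By \eqref{eq-series}, after
strengthening $q_1$ there are $\phi\in D$ with $\|\phi\|<a$ and a name $\dot f$
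for a member of $\F$ such that
\begin{equation}\label{eq-adm}
 q_1\Vdash\sigma(\phi)+\sum_{k=n}^\infty\sigma(\dot f_k)\ge1
 \quad\text{for all }\sigma\in\Sigma.
\end{equation}
Choose $q_1\ge q_2\ge\cdots$ and $f\in\F$ with $q_l\Vdash\dot f_k=f_k$ for
$k<l$, and let $N$ contain these objects. The family
$\{\sigma:\sigma(\phi)\ge1-\delta\}$ has $M\le a/(1-\delta)$. By
\eqref{eq-small} and subadditivity, some $\sigma\in\Sigma$ covers $N$ and
satisfies both $\sigma(\phi)<1-\delta$ and $f\sqsubset_n\sigma$. Then some
$q\le q_1$ forces $\dot f\sqsubset_n\sigma$, and thus
$\sum_{k\ge n}\sigma(\dot f_k)\le\delta$. This contradicts \eqref{eq-adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reflect}]
Let $W$ be Laver's model, and let $W_\alpha$, $\alpha<\omega_2$, be the
intermediate models. We use the following standard facts, see \cite{BJ},
\cite{Laver} and, for the last one, Blass--Shelah~\cite[Section~5]{BS}.
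Cardinals are preserved, each $W_\alpha$ has $\aleph_1$ reals, and every real in
$W$ belongs to some $W_\alpha$. If $\alpha$ has cofinality $\omega_1$, then every
real in $W_\alpha$ belongs to an earlier model. The model $W$ is an extension of
$W_\alpha$ by a countable support iteration of Laver forcing. Finally, for each
set of reals $\Sigma\in W$, we have $\Sigma\cap W_\alpha\in W_\alpha$ for all
$\alpha$ of cofinality $\omega_1$ in some closed unbounded subset of $\omega_2$.

Say that $\sigma$ \emph{rejects} a sequence $(\phi_k)\in D^\N$ if
$\sum_k\sigma(\phi_k)<1$. Since $W_\beta$ has only $\aleph_1$ reals, for each
$\beta<\omega_2$ there is $\beta'<\omega_2$ such that every sequence in $W_\beta$
which is rejected by a member of $\Sigma$ is rejected by a member of
$\Sigma\cap W_{\beta'}$. Choose $\alpha<\omega_2$ of cofinality $\omega_1$ such
that $\beta'<\alpha$ for all $\beta<\alpha$, and such that $p$, $\nu$ and
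$\Sigma':=\Sigma\cap W_\alpha$ belong to $W_\alpha$.

A sequence in $W_\alpha$ that is rejected by no member of $\Sigma'$ is then
rejected by no member of $\Sigma$, and so $\|\sum_k\phi_k\|\ge M(\Sigma)$. By
\eqref{eq-series}, the value of $M(\Sigma')$ computed in $W_\alpha$ is at least
the value of $M(\Sigma)$ in $W$. Corollary~\ref{cor-pres}, with $W_\alpha$ as the
ground model, gives $M(\Sigma')\ge M(\Sigma)$ in $W$. The reverse inequality is
trivial, and $\Sigma'$ has at most $\aleph_1$ members.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mod}]
Let the curves of $\Ga$ lie in the ball $B$. Take a base $U_1,U_2,\dots$ of $X$
and define $\iota:X\to Y$ by $\iota(x)=(\chi_{U_i}(x))_{i=1}^\infty$. The
nonnegative Borel functions on $X$ are precisely the functions $\rho\circ\iota$
with $\rho\ge0$ Borel on $Y$. Let $\nu$ be the image under $\iota$ of $\mu|_B$,
and let $\sigma_\ga$ be the image of the arc length measure of $\ga$. Then
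\[
 \Mod_p(\Ga')=M(\{\sigma_\ga:\ga\in\Ga'\})^p\quad\text{for every }\Ga'\subset\Ga,
\]
and the result follows from Theorem~\ref{thm-reflect}.
\end{proof}

\end{document}
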